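\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\mc}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Euler equations with a nonlocal dissipation]{A short proof of global existence for compressible Euler equations with a nonlocal dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Global existence, Euler alignment system, large-time behavior, interpolation.}

\begin{document}

\begin{abstract}
We give a short proof of Y.-P. Choi's theorems on global strong solutions of the isothermal Euler alignment system on the torus and on their exponential relaxation. Dissipation is used only at the level of the physical energy, which decays exponentially as long as the solution is bounded. Interpolation then makes the coefficient in the ordinary $H^s$ energy inequality integrable in time, and no dissipation estimate for derivatives is needed. The argument also weakens the hypotheses: the data need to be small only in $L^2$, given an $H^s$ bound, the communication weight need not be smooth, and the decay theorem holds for any total momentum.
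\end{abstract}

\maketitle

\section{Introduction}

We consider the isothermal Euler alignment system on $\T^d=\R^d/\mathbb Z^d$, $d\geq1$:
\begin{equation}\label{CEN}
\begin{aligned}
&\pa_t\rho+\nabla\cdot(\rho u)=0,\qquad x\in\T^d,\quad t>0,\\
&\pa_t(\rho u)+\nabla\cdot(\rho u\otimes u)+\nabla\rho=\rho A.
\end{aligned}
\end{equation}
The unknowns are the density $\rho$ and the velocity $u$. The alignment force is
\[
A:=-\int_{\T^d}\psi(x-y)(u(x)-u(y))\rho(y)\,dy=\psi*(\rho u)-(\psi*\rho)u,
\]
and the communication weight satisfies
\begin{equation}\label{psi}
\psi(x)=\psi(-x),\qquad \psi\geq\psi_m>0,\qquad \bar\psi:=\int_{\T^d}\psi\,dx<\infty.
\end{equation}

The force $A$ comes from the Cucker--Smale model of flocking \cite{CS}, whose kinetic and hydrodynamic descriptions go back to \cite{HT}. Karper, Mellet and Trivisa \cite{KMT} derived \eqref{CEN} from a kinetic equation with strong local alignment and diffusion. Their limit is valid as long as \eqref{CEN} has a strong solution, which motivates the question of global existence.

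Choi \cite{Choi} answered this question for smooth weights and data that are small in $H^s$, $s>d/2+1$. He also proved exponential relaxation for bounded classical solutions with small momentum. Related small data results for other weights can be found in \cite{TCGW,CTT,BMTX,BTX}. Amadori, Christoforou and Cipollone \cite{ACC} recently proved $L^2$ decay for one-dimensional entropy solutions with integrable weights, assuming upper and lower bounds on the density.

The force damps only the velocity. The existence proofs in \cite{Choi,TCGW,CTT}, like the one of Sideris, Thomases and Wang \cite{STW} for linear damping, therefore recover a dissipation for the highest derivatives of the density. In \cite{Choi} this takes three differential inequalities at each order, one of them for a crossing term, then a weighted combination of the three and an induction on the order. Relaxation is a separate argument. Lu's semigroup approach to linear damping \cite{Lu} also works by establishing decay in the top norm.

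Our purpose is to show that this top-order analysis can be omitted. Let $U=(\ln\rho,u)$ and $d/2+1<r<s$. If the damping is simply discarded, one is left with the inequality familiar from the undamped Euler equations,
\[
\frac{d}{dt}\|U\|_{H^s}^2\leq C\|U\|_{H^r}\|U\|_{H^s}^2,
\qquad\text{where}\qquad
\|U\|_{H^r}\leq\|U\|_{L^2}^{1-r/s}\|U\|_{H^s}^{r/s}.
\]
In the frame of the mean velocity, $\|U\|_{L^2}$ decays exponentially as long as $U$ is bounded. Hence $\|U\|_{H^r}$ has a small time integral, and $\|U\|_{H^s}$ barely grows. Thus the relaxation estimate implies global existence, and one computation in $L^2$ serves for both theorems.

The ingredients are not new. Combining decay in a low norm with an energy inequality in a high norm is a classical scheme; see Klainerman and Ponce \cite{KP}. The Bogovskii test function in Lemma \ref{lem:L2} is the one Choi uses for relaxation, and the passage from an integral bound to exponential decay is standard in stabilization theory \cite{Kom}. The reduction to zero momentum appears in \cite{CTT,ACC}. The work closest to ours is that of Chen, Tan and Tong \cite{CTT} on singular weights. It contains counterparts of both our a priori estimates, and of our splitting of $A$, but obtains global existence from top-order crossing terms. To our knowledge, the deduction of global existence for \eqref{CEN} from the $L^2$ decay is new.

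We use the following notation. Integrals without limits are over $\T^d$. We set $\la k\ra=(1+|k|^2)^{1/2}$, let $\Lambda^\sigma$ be the Fourier multiplier $\la k\ra^\sigma$, and put $\|f\|_{H^\sigma}=\|\Lambda^\sigma f\|_{L^2}$. A classical solution is a $\mc^1$ solution with $\rho\geq0$ and positive mass. The constants $C,c>0$ may change from line to line. They are independent of time and depend on $\psi$ only through a lower bound for $\psi_m$ and an upper bound for $\bar\psi$. We write $f\ls g$ for $f\leq Cg$.

\subsection{Main results}
In terms of $h=\ln\rho$ and $U=(h,u)$, the Cauchy problem reads
\begin{equation}\label{sym}
\pa_tU+u\cdot\nabla U+\mathcal PU=(0,A),\qquad U|_{t=0}=U_0=(h_0,u_0),
\end{equation}
where $\mathcal PU:=(\nabla\cdot u,\nabla h)$ and $\rho=e^h$ in $A$.

\begin{theorem}\label{thm:ext}
Let $s>d/2+1$ be real and let $\psi$ satisfy \eqref{psi}. For every $M>0$ there are $\e,C>0$ such that, if
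\[
\|U_0\|_{H^s}\leq M\quad\text{and}\quad\|U_0\|_{L^2}\leq\e,
\]
then \eqref{sym} has a unique global solution $U\in\mc([0,\infty);H^s)\cap\mc^1([0,\infty);H^{s-1})$, and $\|U(t)\|_{H^s}\leq C\|U_0\|_{H^s}$ for all $t\geq0$.
\end{theorem}

\begin{remark}
Theorem 1.1 of \cite{Choi} assumes in addition that $\psi\in W^{s+1,\infty}$ and that $\|U_0\|_{H^s}$ is small. It follows by taking $M=1$.
\end{remark}

For a solution of unit mass, the distance to equilibrium is measured, as in \cite{Choi}, by
\[
\F(t):=\int\rho|u-m_c|^2\,dx+\int(\rho-1)^2\,dx,\qquad m_c:=\int\rho u\,dx.
\]

\begin{theorem}\label{thm:large}
Let $\psi$ satisfy \eqref{psi}, and let $(\rho,u)$ be a global classical solution of \eqref{CEN} with unit mass and $\rho,|u|\leq R$. There are $C,c>0$, depending only on $R$ and $\psi$, such that
\[
\frac1{2R}\,\F(0)e^{-4R\bar\psi t}\leq\F(t)\leq C\F(0)e^{-ct},\qquad t\geq0.
\]
\end{theorem}

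\begin{remark}
This is Theorem 1.2 of \cite{Choi}, without the smallness of $m_c$ and the smoothness of $\psi$. It applies to the solutions of Theorem \ref{thm:ext} that have unit mass.
\end{remark}

\subsection{Outline of the paper}
Section \ref{sec:pre} contains the energy identity and some elementary Fourier inequalities. In Section \ref{sec:ext} we derive the two a priori estimates and prove Theorem \ref{thm:ext}. Theorem \ref{thm:large} is read off in Section \ref{sec:lt}. Only the classical local theory of symmetric hyperbolic systems is quoted, and no result of \cite{Choi} is used.

\section{Preliminaries}\label{sec:pre}

\subsection{Energy estimates}
A classical solution conserves its mass $\mu=\int\rho\,dx$ and, since $\psi$ is even, its mean velocity $m_c=\mu^{-1}\int\rho u\,dx$. It has no vacuum. Indeed, $\nabla\rho=\rho(A-\pa_tu-u\cdot\nabla u)$, so by Gronwall's lemma along segments $\rho(\cdot,t)$ cannot vanish at one point without vanishing identically. The pair
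\begin{equation}\label{gal}
(\mu^{-1}\rho,\;u-m_c)(x+tm_c,\,t)
\end{equation}
solves \eqref{CEN} with weight $\mu\psi$, and it has unit mass and zero momentum. We call a solution with these two properties \emph{normalized}. For such a solution we set
\[
K:=\int\rho|u|^2\,dx,\qquad N:=\int(\rho-1)^2\,dx,\qquad \E:=\frac K2+\int(\rho\ln\rho-\rho+1)\,dx,
\]
so that $\F=K+N$.

\begin{lemma}\label{lem:en}
A normalized classical solution with $\rho\leq R$ satisfies
\[
\frac1{2R}\F\leq\E\leq\F\qquad\text{and}\qquad \psi_mK\leq-\E'\leq2R\bar\psi K.
\]
\end{lemma}

\begin{proof}
Unit mass gives $R\geq1$. By Taylor's formula,
\[
\rho\ln\rho-\rho+1=(\rho-1)^2\int_0^1\frac{1-\tau}{1-\tau+\tau\rho}\,d\tau.
\]
The denominator lies between $1-\tau$ and $R$, which proves the first claim. Next, \eqref{CEN} gives $\frac12K'=\int(\rho u\cdot A-u\cdot\nabla\rho)\,dx$ and $\frac d{dt}\int\rho\ln\rho\,dx=\int u\cdot\nabla\rho\,dx$. Since $\psi$ is even,
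\[
-\E'=-\int\rho u\cdot A\,dx=\frac12\iint\psi(x-y)|u(x)-u(y)|^2\rho(x)\rho(y)\,dxdy.
\]
Expanding the square shows that the right side equals $K$ when $\psi$ is replaced by $1$, so it is at least $\psi_mK$. It is at most $2\int(\psi*\rho)\rho|u|^2\,dx\leq2R\bar\psi K$.
\end{proof}

\subsection{Moser type inequalities and the Bogovskii operator}
From now on we fix $r$ with $d/2+1<r<s$. The next lemma is a weak form of the Moser and Kato--Ponce inequalities \cite{KaP}, and it has an elementary proof.

\begin{lemma}\label{lem:moser}
For $f,g\in H^s$ and $\sigma\in\{r,s\}$,
\begin{align}
\|fg\|_{H^\sigma}&\ls\|f\|_{H^r}\|g\|_{H^\sigma}+\|f\|_{H^\sigma}\|g\|_{H^r},\label{prod}\\
\|[\Lambda^s,f]\nabla g\|_{L^2}&\ls\|f\|_{H^r}\|g\|_{H^s}+\|f\|_{H^s}\|g\|_{H^r}.\label{comm}
\end{align}
If $\|h\|_{H^s}\leq M$, then $\|e^h-1\|_{H^\sigma}\leq C(M)\|h\|_{H^\sigma}$.
\end{lemma}

\begin{proof}
Let $k$ and $l$ be the frequencies of $f$ and $g$. We have $\la k+l\ra^\sigma\ls\la k\ra^\sigma+\la l\ra^\sigma$ and, by the mean value theorem,
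\[
\big|\la k+l\ra^s-\la l\ra^s\big|\,|l|\ls\la k\ra\la l\ra^s+\la k\ra^s\la l\ra.
\]
Now \eqref{prod} and \eqref{comm} follow from Young's inequality $\ell^1*\ell^2\subset\ell^2$, since $\sum_k\la k\ra|\hat f(k)|\ls\|f\|_{H^r}$ by Cauchy--Schwarz. Finally, \eqref{prod} gives $\|h^j\|_{H^\sigma}\leq(CM)^{j-1}\|h\|_{H^\sigma}$, and we sum the exponential series.
\end{proof}

For $f\in L^2$ with zero mean, let $\B[f]:=\nabla\Delta^{-1}f$. Then $\nabla\cdot\B[f]=f$, and Plancherel's identity gives
\begin{equation}\label{bog}
\|\B[f]\|_{L^2}\leq\|\nabla\B[f]\|_{L^2}=\|f\|_{L^2},\qquad\|\B[\nabla\cdot g]\|_{L^2}\leq\|g\|_{L^2}.
\end{equation}
We also note that convolution with $\psi$ has norm at most $\bar\psi$ on $L^\infty$ and on every $H^\sigma$.

\section{Global existence of strong solutions}\label{sec:ext}

\subsection{Local-in-time existence and uniqueness}

\begin{lemma}\label{lem:local}
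For $U_0\in H^s$, the problem \eqref{sym} has a unique maximal solution $U\in\mc([0,T^*);H^s)\cap\mc^1([0,T^*);H^{s-1})$. If $\|U(t)\|_{H^s}$ is bounded on $[0,T^*)$, then $T^*=\infty$.
\end{lemma}

\begin{proof}
We apply Kato's theorem \cite[Theorem 6]{Kato} to the pair $H^s\subset L^2$. It gives a unique solution of $\pa_tU+\mathcal L(U)U=G(U)$ in $\mc([0,T];H^s)\cap\mc^1([0,T];L^2)$, with $T>0$ depending only on a bound for $\|U_0\|_{H^s}$, provided that the following hold uniformly for $U,V$ in each ball of $H^s$:
\begin{enumerate}
\item[(i)] $-\mathcal L(U)$ generates a $C_0$-semigroup on $L^2$ of norm at most $e^{Ct}$;
\item[(ii)] $\mathcal L(U)$ and $[\Lambda^s,\mathcal L(U)]$ are bounded from $H^s$ to $L^2$, and $\|G(U)\|_{H^s}\leq C$;
\item[(iii)] $\|\mathcal L(U)-\mathcal L(V)\|_{H^s\to L^2}+\|G(U)-G(V)\|_{L^2}\leq C\|U-V\|_{L^2}$.
\end{enumerate}
Here $\mathcal L(U)=u\cdot\nabla+\mathcal P$ and $G(U)=(0,A)$. Condition (i) holds for every symmetric first-order system with Lipschitz coefficients, (ii) follows from Lemma \ref{lem:moser}, and (iii) follows from $H^s\subset W^{1,\infty}$. The equation then gives $\pa_tU\in\mc([0,T];H^{s-1})$.
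\end{proof}

Since $s-1>d/2$, the pair $(e^h,u)$ is a classical solution of \eqref{CEN}.

\subsection{A priori estimates}
The first estimate needs no smallness and no bound on derivatives.

\begin{lemma}\label{lem:L2}
Let $(\rho,u)$ be a normalized classical solution on $[0,T)$, $T\leq\infty$, with $\rho,|u|\leq R$. Then $\F(t)\leq C\F(0)e^{-ct}$ on $[0,T)$, where $C$ and $c$ depend only on $R$ and $\psi$.
\end{lemma}

\begin{proof}
Put $b:=\B[\rho-1]$ and $X:=\int\rho u\cdot b\,dx$. Then $\pa_tb=-\B[\nabla\cdot(\rho u)]$ and $\int\rho\,\nabla\cdot b\,dx=N$, so the momentum equation gives
\[
X'=N+\int(\rho u\otimes u):\nabla b\,dx+\int\rho A\cdot b\,dx-\int\rho u\cdot\B[\nabla\cdot(\rho u)]\,dx.
\]
Each of $\rho u$, $\rho u\otimes u$ and $\rho A=\rho\,(\psi*(\rho u))-(\psi*\rho)\rho u$ has $L^2$ norm at most $C\|\rho u\|_{L^2}\leq C\sqrt K$. By \eqref{bog} and Lemma \ref{lem:en},
\[
|X|\leq C\sqrt{KN}\leq C\E,\qquad X'\geq N-C\sqrt{KN}-CK\geq\tfrac12N-CK.
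\]
Using Lemma \ref{lem:en} again, we obtain
\[
\E\leq K+N\leq2X'+CK\leq2X'-C\E'.
\]
We integrate over $[t_0,t_1]\subset[0,T)$. Since $\E$ is nonincreasing and $|X|\leq C\E$,
\[
(t_1-t_0)\,\E(t_1)\leq\int_{t_0}^{t_1}\E\,dt\leq C_0\,\E(t_0),
\]
with $C_0$ depending only on $R$ and $\psi$. Thus $\E$ is at least halved over every time interval of length $2C_0$, and $\E(t)\leq2^{1-t/(2C_0)}\E(0)$. As $\E$ and $\F$ are comparable, the lemma follows.
\end{proof}

The second estimate uses only the sign of the linear part of the force.

\begin{lemma}\label{lem:Hs}
As long as the solution of Lemma \ref{lem:local} satisfies $\|U\|_{H^s}\leq M$, we have
\[
\frac d{dt}\|U\|_{H^s}^2\leq C(M)\|U\|_{H^r}\|U\|_{H^s}^2.
\]
\end{lemma}

\begin{proof}
With $n:=e^h-1$, we split the force as
\[
A=\big(\psi*u-\bar\psi u\big)+\big(\psi*(nu)-(\psi*n)u\big)=:A_1+A_2.
\]
Since $\|\psi*u\|_{H^s}\leq\bar\psi\|u\|_{H^s}$, we have $(A_1,u)_{H^s}\leq0$. By Lemma \ref{lem:moser},
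\[
\|A_2\|_{H^s}\ls\|n\|_{H^r}\|u\|_{H^s}+\|n\|_{H^s}\|u\|_{H^r}\leq C(M)\|U\|_{H^r}\|U\|_{H^s}.
\]
The function $W:=\Lambda^sU$ solves
\[
\pa_tW+u\cdot\nabla W+\mathcal PW=-[\Lambda^s,u]\cdot\nabla U+(0,\Lambda^sA),
\]
and both $W$ and the right side are continuous in time with values in $L^2$. Since $\mathcal P$ is skew-symmetric,
\[
\frac12\frac d{dt}\|U\|_{H^s}^2=\frac12\int(\nabla\cdot u)|W|^2\,dx-\big([\Lambda^s,u]\cdot\nabla U,W\big)_{L^2}+(A_1+A_2,u)_{H^s}.
\]
As usual, this identity is justified by applying a mollifier $J_\delta$ and using Friedrichs' lemma \cite{Fr}: for Lipschitz $u$, the operators $[J_\delta,u\cdot\nabla]$ are bounded on $L^2$ by $C\|\nabla u\|_{L^\infty}$ and tend strongly to zero. We conclude by $\|\nabla u\|_{L^\infty}\ls\|U\|_{H^r}$, the estimate \eqref{comm}, and the bounds on $A_1$ and $A_2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ext}: global-in-time existence}
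Constants may now depend on $M$, but not on $\e$. Since $\|h_0\|_{L^\infty}\leq C$, we have $C^{-1}\leq\mu\leq C$ and $|\ln\mu|+|m_c|\leq C\|U_0\|_{L^2}$. Apart from a translation, \eqref{gal} subtracts the constant $(\ln\mu,m_c)$ from $U$. It therefore increases $\|U_0\|_{L^2}$ and $\|U_0\|_{H^s}$ by at most a factor $C$, and undoing it preserves the conclusion of the theorem. As $M$ is arbitrary, we may assume that the solution is normalized.

Let $U$ be the maximal solution and let
\[
T:=\sup\{t<T^*:\ \|U\|_{H^s}\leq2M\text{ on }[0,t]\}>0.
\]
On $[0,T)$ we have $|h|,|u|\leq C$. Hence $\F$ is comparable to $\|U\|_{L^2}^2$, and Lemma \ref{lem:L2} gives $\|U(t)\|_{L^2}\leq C\e e^{-ct}$. With $\theta:=1-r/s>0$, H\"older's inequality for the Fourier coefficients yields
\[
\|U(t)\|_{H^r}\leq\|U(t)\|_{L^2}^\theta\|U(t)\|_{H^s}^{1-\theta}\leq C\e^\theta e^{-c\theta t}.
\]
By Lemma \ref{lem:Hs} and Gronwall's lemma,
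\[
\|U(t)\|_{H^s}\leq\|U_0\|_{H^s}\exp\Big(C\int_0^t\|U(\tau)\|_{H^r}\,d\tau\Big)\leq e^{C\e^\theta}\|U_0\|_{H^s},\qquad 0\leq t<T.
\]
Choose $\e$ so that $e^{C\e^\theta}\leq3/2$. Then $\|U\|_{H^s}\leq3M/2$ on $[0,T)$, so $T=T^*$ by continuity, and $T^*=\infty$ by Lemma \ref{lem:local}. \qed

\section{Large-time behavior}\label{sec:lt}

\begin{proof}[Proof of Theorem \ref{thm:large}]
We have $\mu=1$ and $|m_c|\leq R$. Thus \eqref{gal} leaves $\psi$ and $\F$ unchanged, and it produces a normalized solution with $\rho\leq R$ and $|u|\leq2R$. The upper bound is then Lemma \ref{lem:L2}. For the lower bound, Lemma \ref{lem:en} gives $\E'\geq-2R\bar\psi K\geq-4R\bar\psi\,\E$, whence
\[
\F(t)\geq\E(t)\geq\E(0)e^{-4R\bar\psi t}\geq\frac1{2R}\,\F(0)e^{-4R\bar\psi t}.\qedhere
\]
\end{proof}

\begin{remark}
By interpolation, the solutions of Theorem \ref{thm:ext} converge exponentially to $(\ln\mu,m_c)$ in $H^\sigma$ for every $\sigma<s$. Our argument does not give decay in $H^s$ itself, which the theorems of \cite{Choi} do not assert either.
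\end{remark}

\end{document}
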